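\documentclass[oneside,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}

\DeclareMathOperator*{\hofib}{hofib}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Map}{Map}
\newcommand{\Perp}{{\bot}}
\newcommand{\Pnalg}{P_n^{\mathrm{alg}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\real}[1]{\lvert #1\rvert}
\newcommand{\fat}[1]{\lVert #1\rVert}

\begin{document}

\title[The Cotriple Model for the Remainder]{A Short Proof of the Cotriple
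Model\\ for the Remainder in Algebraic Goodwillie Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mauer-Oats showed that for a functor $F$ with values in connected spaces or
grouplike $H$-spaces, the cotriple $\Perp$ formed from the
$(n+1)^{\text{st}}$ cross effect gives a fibration sequence
$$\real{\Perp^{*+1}F}\to F\to \Pnalg F$$
whose base is the algebraic Goodwillie approximation. We derive this theorem
directly from the definition of $P_n$. An extra degeneracy shows that the
fiber of Goodwillie's map $F\to T_nF$ is unchanged when $F$ is replaced by
$\real{\Perp^{*+1}F}$, provided $F$ has connected values and commutes with
realizations. The theorem follows by iterating $T_n$. The proof uses no
spectra, no induction on $n$, and no theorem about the Goodwillie tower.
\end{abstract}

\maketitle

\section{Introduction}

A Taylor approximation is most useful when it comes with a formula for the
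remainder. In Goodwillie's calculus \cite{Cal2,Cal3}, a functor $F$ of spaces
has a Taylor approximation $P_nF$, and the remainder is the homotopy fiber of
$F\to P_nF$.

For functors to chain complexes, Johnson and McCarthy \cite{JM} built a Taylor
tower whose remainders are the resolutions given by the cross-effect cotriples
$\Perp_{n+1}$. Mauer-Oats \cite{Thesis,MO} carried this over to functors from
spaces to spaces. He defined an approximation $\Pnalg F$, which agrees with
$P_nF$ when $F$ commutes with realizations, and proved that
\begin{equation}\label{eq:intro}
\real{\Perp_{n+1}^{*+1}F}\to F\to\Pnalg F
\end{equation}
is a fibration sequence if $F$ has connected values or group values. Bauer,
Johnson and McCarthy \cite{BJM} later proved an analog for more general source
categories, but with values in spectra.

The proof in \cite{MO} is a double induction on $n$. It uses Segal's infinite
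loop space machine, an equivariant analysis of iterated cross effects,
Goodwillie's classification and delooping of homogeneous functors,
connectivity estimates for derivative spectra, and a separate argument for
discrete groups.

We prove the whole theorem without these tools. Recall that $P_n$ is obtained
by iterating a construction $T_n$. Let $N$ be a set of $n+1$ points in a
complex $K$, and consider the cube
$$U\mapsto F(Y\wedge K/U),\qquad U\subset N.$$
For $K=N$, its total fiber is $\Perp_{n+1}F(Y)$. For $K$ the cone on $N$, it
is the cube that defines $T_nF(Y)$. Our main observation is that the extra
degeneracy familiar for $K=N$ exists for every \emph{set} $K\supset N$, and
hence in each simplicial degree of the cone. When $F$ has connected values and
commutes with realizations, it follows that $F$ and
$\real{\Perp_{n+1}^{*+1}F}$ have the same remainder. The second functor is its
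own remainder, and this gives \eqref{eq:intro}. The case of groups follows by
taking loops.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} lists the standard facts about realizations and cubes
that we quote, and \S\ref{sec:main} states the theorem. In
\S\ref{sec:technical} we show that $\Perp$ and $T_n$ preserve connectedness
and realizations. The extra degeneracy is written down in
\S\ref{sec:cotriple}. We treat connected values in \S\ref{sec:connected} and
group values in \S\ref{sec:groups}.

\subsection{Acknowledgements}
No result of \cite{MO} or \cite{BJM} is assumed, but several ideas are
borrowed. The use of sections to commute cross effects with realizations is
from \cite{MO}, and the extra degeneracy for $K=N$ is used in \cite{JM,MO}.
Other constructions of the cotriple are in \cite[\S7]{MO} and \cite[\S3]{BJM};
see \cite{BBHJRS} for a dual construction based on actions of the poset of
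subsets. The closest precedent for our method is \cite[\S\S4,~6]{BJM}. There
simplicial resolutions are used to pass from cross effects to excision, and
the fiber of $F\to T_nF$ at the initial object is identified with a cross
effect. Eldred's appendix to \cite{BJM} extends that identification to the
iterates of $T_n$. Lemma~\ref{lem:vanish} and its proof are due to Goodwillie
\cite[Lemmas~3.1 and~3.2]{Cal3}, and Lemma~\ref{lem:deloop} is classical.

\section{Preliminaries}\label{sec:prelim}

Spaces are compactly generated and, unless we say otherwise, pointed. The
inputs of functors have nondegenerate basepoints. \emph{Equivalence} means
weak homotopy equivalence, \emph{connected} means path connected, and
\emph{Cartesian} means homotopy Cartesian. A \emph{homotopy functor} is one
that preserves equivalences. Fibers, fibration sequences, wedges and smash
products are understood in the homotopy invariant sense.

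\subsection{Realizations}
The realization $\real{Z_\bullet}$ of a simplicial space is its homotopy
colimit. It is equivalent to the unpointed fat realization $\fat{Z_\bullet}$,
which involves only the face maps and so is also defined for semi-simplicial
spaces. A realization of connected spaces is connected. A homotopy functor
\emph{commutes with realizations} if it preserves homotopy colimits of
simplicial diagrams. Realization commutes with finite products, and sequential
homotopy colimits commute with homotopy pullbacks. We also quote three
standard results.

\begin{enumerate}
\item[(R1)] (\cite[Lemma~5.2]{Wald}; see also \cite[Theorem~B.4]{BF}.) If
$A_\bullet\to E_\bullet\to B_\bullet$ is a degreewise fibration sequence of
simplicial spaces and each $B_k$ is connected, then
$\real{A_\bullet}\to\real{E_\bullet}\to\real{B_\bullet}$ is a fibration
sequence.

\item[(R2)] (\cite[Lemma~1.12]{ERW}.) Let $Z_\bullet$ be a semi-simplicial
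space with augmentation $d_0\colon Z_0\to Z_{-1}$. Suppose it has an
\emph{extra degeneracy}, that is, maps $h\colon Z_k\to Z_{k+1}$ for $k\ge-1$
with $d_0h=1$ and $d_{i+1}h=hd_i$. Then $\fat{Z_\bullet}\to Z_{-1}$ is an
equivalence. The same holds with the order of the faces reversed.

\item[(R3)] (\cite[Proposition~1.6]{Segal}, \cite[\S2]{ERW}.) Let
$E_\bullet\to B_\bullet$ be a map of unpointed semi-simplicial spaces that
forms a Cartesian square with each face map. Then $E_0$ is the homotopy
pullback of $B_0\to\fat{B_\bullet}\leftarrow\fat{E_\bullet}$.
\end{enumerate}

\subsection{Cubes}
For a finite set $J$, a $J$-cube $\cX$ is a functor from the poset of subsets
of $J$ to spaces. A point of its \emph{total fiber} $\hofib\cX$ is a family of
maps
$$\Phi_U\colon[0,1]^U\to\cX(U),\qquad U\subset J.$$
The family must be natural in $U$, where $[0,1]^U\to[0,1]^{U'}$ is extension
by zero, and $\Phi_U(s)$ must be the basepoint whenever some coordinate of $s$
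is $1$. Put $M\cX=\holim_{U\ne\emptyset}\cX(U)$; this is a point if $J$ is
empty. The total fiber is naturally equivalent to the fiber of
$\cX(\emptyset)\to M\cX$ \cite[\S1]{Cal2}.

A choice of $j\in J$ displays $\cX$ as a map $\cX'\to\cX''$ of
$(J-\{j\})$-cubes. Write $\cX^f$ for the cube of fibers of this map. There are
a natural homeomorphism and a natural fibration sequence
\begin{gather}
\hofib\cX\cong\hofib\cX^f,\label{eq:iterate}\\
M\cX^f\to M\cX\to\cX(\{j\}).\label{eq:M}
\end{gather}
The first is the exponential law. The second holds because $M\cX$ is the
homotopy pullback of $M\cX'\to M\cX''\leftarrow\cX(\{j\})$.

\section{The Main Theorem}\label{sec:main}

We recall the definitions of \cite{MO}. Fix $n\ge0$, and let
$N=\{0,\dots,n\}$, an unpointed set. For an unpointed space $K\supset N$ and a
subset $U\subset N$, write $K/U$ for the pointed space $K_+/U_+$. Thus
$K/\emptyset=K_+$ and $Y\wedge N/U=\bigvee_{i\notin U}Y$.

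\begin{definition}[$\Perp$, $\epsilon$]
The diagonal of the $(n+1)^{\text{st}}$ cross effect of $F$ is
$$\Perp F(Y)=\Perp_{n+1}F(Y)=\hofib_{U\subset N}F(Y\wedge N/U).$$
The map $\epsilon\colon\Perp F(Y)\to F(Y)$ sends $\Phi$ to the image of
$\Phi_\emptyset$ under the map induced by the fold map $Y\wedge N_+\to Y$.
\end{definition}

By Lemma~\ref{lem:delta} below, $\epsilon$ is the counit of a cotriple. So
$[k]\mapsto\Perp^{k+1}F$ is a simplicial functor augmented over $F$, with
faces $d_i=\Perp^i\epsilon\Perp^{k-i}$. We abbreviate
$$RF=\real{\Perp^{*+1}F}.$$

\begin{definition}[left Kan extension]
Let $G$ be a functor from finite pointed sets to spaces. Then $LG(Y)$ is the
realization of the bar construction
\begin{equation}\label{eq:kan}
[k]\mapsto\bigvee_{S_0,\dots,S_k}G(S_0)\wedge
\bigl(\Map(S_0,S_1)\times\dots\times\Map(S_k,Y)\bigr)_+,
\end{equation}
where the $S_i$ range over a skeleton of the category of finite pointed sets.
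Evaluation gives a natural map $a\colon LG(Y)\to G(Y)$ for finite pointed sets
$Y$. It does so for all spaces $Y$ if $G$ is the restriction of a continuous
functor on spaces.
\end{definition}

\begin{lemma}\label{lem:kan}
\leavevmode
\begin{enumerate}
\item $LG$ is a homotopy functor that commutes with realizations. Its values
are connected if those of $G$ are.
\item The map $a$ is an equivalence on finite pointed sets.
\item If $G$ is a continuous homotopy functor that commutes with realizations,
then $a$ is an equivalence on finite complexes.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\Map(S_k,Y)$ is a finite power of $Y$. So each term of
\eqref{eq:kan} has the properties in (1), and they pass to the realization. If
$Y$ is a finite pointed set, appending its identity map gives an extra
degeneracy of \eqref{eq:kan}, which proves (2). A finite complex is equivalent
to the realization of a simplicial finite pointed set, so (3) follows from (1)
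and (2).
\end{proof}

\begin{definition}[$P_n$, $\Pnalg$]
For a homotopy functor $F$, Goodwillie \cite[\S1]{Cal3} sets
$$T_nF(Y)=\holim_{\emptyset\ne U\subset N}F(Y*U),$$
where $*$ is the join. The inclusions $Y\subset Y*U$ induce a map
$t_F\colon F\to T_nF$, and $P_nF=\hocolim_kT_n^kF$, taken along the maps
$t_{T_n^kF}$. Writing $F_X=F(X\wedge-)$, one defines
$$\Pnalg F(X)=P_n(LF_X)(S^0).$$
It receives a map from $LF_X(S^0)$, which is identified with $F(X)$ by $a$.
\end{definition}

\begin{hypothesis}[Connected Values]\label{hyp:conn}
All values of $LF_X$ are connected.
\end{hypothesis}

\begin{hypothesis}[Group Values]\label{hyp:group}
The functor $F_X$ lifts to grouplike $H$-spaces. That is, its values carry a
natural associative multiplication that has a unit and inverses up to
homotopy.
\end{hypothesis}

\begin{theorem}[Main Theorem; Mauer-Oats]\label{thm:main}
Let $F$ be a homotopy functor from pointed spaces to pointed spaces, and let
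$X$ be a space. Under either Hypothesis~\ref{hyp:conn} or
Hypothesis~\ref{hyp:group},
$$\real{\Perp_{n+1}^{*+1}F(X)}\to F(X)\to\Pnalg F(X)$$
is a fibration sequence up to homotopy, and the second map is surjective on
$\pi_0$.
\end{theorem}

The statement in \cite{MO} also assumes that $F$ is reduced. We will not need
this.

To specify the null homotopy of the composite, consider for a homotopy functor
$H$ the commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
RH\ar[r]\ar[d]&P_nRH\ar[d]\\
H\ar[r]&P_nH.}}
\end{equation}
Take $H=LF_X$ and evaluate at $S^0$. The space
$\Perp^kF(X)=\Perp^kF_X(S^0)$ involves only the values of $F_X$ on finite
sets, so Lemma~\ref{lem:kan}(2) identifies the left column with
$RF(X)\to F(X)$. The bottom row is $F(X)\to\Pnalg F(X)$. It therefore suffices
to prove the following assertion for $H=LF_X$ at $S^0$.
\begin{itemize}
\item[$(\star)$] \emph{The square \eqref{eq:square} is Cartesian,
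$P_nRH\simeq *$, and $H\to P_nH$ is surjective on $\pi_0$.}
\end{itemize}

\section{Technical Conditions}\label{sec:technical}

\subsection{Totally connected cubes}
A \emph{face} of a $J$-cube is its restriction to the sets $U$ with
$A\subset U\subset B$, for some $A\subset B\subset J$. In particular, vertices
are faces.

\begin{definition}
A cube is \emph{totally connected} if each of its faces has connected total
fiber.
\end{definition}

By \eqref{eq:iterate}, a cube $\cX$ of positive dimension is totally connected
if and only if the three smaller cubes $\cX'$, $\cX''$ and $\cX^f$ are.

\begin{lemma}\label{lem:cubes}
\leavevmode
\begin{enumerate}
\item Let $G$ be a functor from $J$-tuples of pointed sets to connected
spaces. Let $\cX(U)$ be its value on the tuple that is $*$ at the indices in
$U$ and $S^0$ at the others. Then $\cX$ is totally connected.
\item If $\cX$ is totally connected, then $M\cX$ is connected.
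\item If $\cX_\bullet$ is a simplicial object in totally connected cubes, then
$\real{\cX_\bullet}$ is totally connected, and the natural maps
$$\real{\hofib\cX_\bullet}\to\hofib\real{\cX_\bullet}
\qquad\text{and}\qquad
\real{M\cX_\bullet}\to M\real{\cX_\bullet}$$
are equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is clear for $J=\emptyset$. We choose $j\in J$ and use induction on
the size of $J$.

(1) Write the $j^{\text{th}}$ variable last. The map $G(-,S^0)\to G(-,*)$ has
a section, so it is surjective on $\pi_1$ and its fiber is connected. The
inductive hypothesis applies to the source, the target and the fiber of this
map. Their cubes are $\cX'$, $\cX''$ and $\cX^f$.

(2) In \eqref{eq:M} the base is connected, and the fiber is connected by
induction.

(3) By (R1), $\real{\cX_\bullet^f}\simeq\real{\cX_\bullet}^f$. The inductive
hypothesis for $\cX'_\bullet$, $\cX''_\bullet$ and $\cX^f_\bullet$ now shows
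that $\real{\cX_\bullet}$ is totally connected and, by \eqref{eq:iterate},
that the first map is an equivalence. The second map lies over the connected
space $\real{\cX_\bullet(\{j\})}$. By \eqref{eq:M} and (R1), the induced map
of fibers is $\real{M\cX_\bullet^f}\to M\real{\cX_\bullet^f}$, which is an
equivalence by induction.
\end{proof}

\subsection{One cube for $\Perp$ and $T_n$}
Let $K$ be a simplicial set whose vertices include $N$. We use the same letter
for its geometric realization, and put
$$\Perp_KF(Y)=\hofib_{U\subset N}F(Y\wedge K/U).$$
Thus $\Perp_N=\Perp$. Let $C$ be the cone on $N$, consisting of an apex joined
by an edge to each point of $N$, and put
$$TF(Y)=\holim_{\emptyset\ne U\subset N}F(Y\wedge C/U).$$
The apex gives an equivalence $Y\to Y\wedge C_+$, and hence a map
$t_F\colon F\to TF$. For a homotopy functor $F$ we obtain a natural fibration
sequence
\begin{equation}\label{eq:fiber-of-t}
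\Perp_CF\to F\xrightarrow{t_F}TF.
\end{equation}

The construction $T$ is a model for $T_n$. To see this, let $C_U\subset C$
consist of the apex and the edges to $U$. The join $Y*U$ is $Y\times C_U$ with
$Y\times\{u\}$ collapsed to a point for each $u\in U$. Collapsing also the
contractible subspace $\{*\}\times C_U$ gives $Y\wedge C_U/U$, which is a
deformation retract of $Y\wedge C/U$. So there are equivalences
$Y*U\to Y\wedge C/U$ under $Y$, natural in $Y$ and $U$. They induce a natural
equivalence $T_nF\to TF$ under $F$. From now on we take
$P_nF=\hocolim_kT^kF$.

Interchanging homotopy limits and permuting smash factors gives natural
isomorphisms
\begin{equation}\label{eq:swap}
T^k\Perp F\cong\Perp T^kF
\qquad\text{and}\qquad
T(T^kF)\cong T^k(TF),
\end{equation}
the second of which carries $t_{T^kF}$ to $T^k(t_F)$.

\subsection{Good functors}

\begin{definition}
A homotopy functor is \emph{good} if its values are connected and it commutes
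with realizations.
\end{definition}

We regard the set $K_k$ of $k$-simplices of $K$ as a discrete space. It
contains $N$ by way of the degeneracies.

\begin{lemma}\label{lem:good}
Let $F$ be a good functor, and let $F_\bullet$ be a simplicial object in good
functors.
\begin{enumerate}
\item $\Perp_KF\simeq\real{[k]\mapsto\Perp_{K_k}F}$, naturally in $F$.
\item The functors $\Perp_KF$, $TF$ and $\real{F_\bullet}$ are good.
\item The maps $\real{\Perp_KF_\bullet}\to\Perp_K\real{F_\bullet}$ and
$\real{TF_\bullet}\to T\real{F_\bullet}$ are equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cX(F,Y)$ denote the cube $U\mapsto F(Y\wedge K/U)$. Since $F$ commutes
with realizations, $\cX(F,Y)$ is the realization of the cubes
$U\mapsto F(Y\wedge K_k/U)$. These are totally connected by
Lemma~\ref{lem:cubes}(1), because
$$K_k/U=K_k/N\vee\bigvee_{i\in N-U}S^0.$$
Lemma~\ref{lem:cubes}(3) now gives (1), and shows that $\cX(F,Y)$ is totally
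connected. In particular $\Perp_KF(Y)$ is connected. Taking $K=C$, so is
$TF(Y)$, by Lemma~\ref{lem:cubes}(2).

For a simplicial space $Y_\bullet$, apply Lemma~\ref{lem:cubes}(3) to
$\cX(F,Y_\bullet)$, whose realization is $\cX(F,\real{Y_\bullet})$. This shows
that $\Perp_KF$ and $TF$ commute with realizations. The functor
$\real{F_\bullet}$ is good because realizations preserve connectedness and
commute with each other. Finally, (3) is Lemma~\ref{lem:cubes}(3) applied to
$\cX(F_\bullet,Y)$.
\end{proof}

\section{The cotriple and the extra degeneracy}\label{sec:cotriple}

A single formula provides both the cotriple structure and the extra degeneracy
that we need.

\begin{lemma}\label{lem:delta}
Let $K\supset N$ be a set. The map
$\Perp_K\epsilon\colon\Perp_K\Perp F\to\Perp_KF$ has a section $\delta$ that
is natural in $F$. For $K=N$, this section makes $(\Perp,\epsilon,\delta)$ a
cotriple.
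\end{lemma}

\begin{proof}
Choose a retraction $r\colon K\to N$. For $U,V\subset N$, the rule
$x\mapsto x\wedge r(x)$ defines a pointed map
$$\gamma\colon K/(U\cup V)\to K/U\wedge N/V,$$
natural in $U$ and $V$. A point of $\Perp_K\Perp F(Y)$ is a natural family of
maps
$$\Psi_{U,V}\colon[0,1]^U\times[0,1]^V\to F(Y\wedge K/U\wedge N/V)$$
that give the basepoint whenever some coordinate is $1$. For
$\Phi\in\Perp_KF(Y)$, define such a family by
$$(\delta\Phi)_{U,V}(s,s')
=F(1\wedge\gamma)\bigl(\Phi_{U\cup V}(\max(s,s'))\bigr),$$
where $s$ and $s'$ are extended by zero and the maximum is taken in each
coordinate. The map $\Perp_K\epsilon$ sets $V=\emptyset$ and applies the fold
map $K/U\wedge N_+\to K/U$, which is left inverse to $\gamma$. Hence
$\Perp_K\epsilon\circ\delta=1$.

When $K=N$, the map $\gamma$ is the diagonal. The formula is then symmetric in
$U$ and $V$, so $\epsilon\Perp\circ\delta=1$ as well. Both
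$\Perp\delta\circ\delta$ and $\delta\Perp\circ\delta$ send $\Phi$ to the
family obtained by applying the diagonal $x\mapsto x\wedge x\wedge x$ to
$\Phi_{U\cup V\cup W}(\max(s,s',s''))$. So $\delta$ is coassociative.
\end{proof}

If $H$ is good, then so are all the $\Perp^kH$ and their realization $RH$, by
Lemma~\ref{lem:good}(2).

\begin{corollary}\label{cor:key}
If $H$ is good, then $\Perp_CRH\to\Perp_CH$ is an equivalence.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:good}(1), this map is the realization of the maps
$\Perp_KRH\to\Perp_KH$, where $K$ runs through the sets of simplices
$C_0,C_1,\dots$ of $C$. It is enough to show that each of these is an
equivalence, so fix a set $K\supset N$. By Lemma~\ref{lem:good}(3), the map in
question is the augmentation
$$\real{\Perp_K\Perp^{*+1}H}\to\Perp_KH.$$
For $k\ge-1$, let $h\colon\Perp_K\Perp^{k+1}H\to\Perp_K\Perp^{k+2}H$ be the
map $\delta$ for the functor $\Perp^{k+1}H$. Then $d_0h=1$ because $\delta$ is
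a section, and $d_{i+1}h=hd_i$ because $\delta$ is natural. Now apply (R2).
\end{proof}

\section{Main Theorem, Case I: Connected Values}\label{sec:connected}

\subsection{$P_n$ kills the cross effect}

\begin{lemma}\label{lem:vanish}
For every homotopy functor $G$, we have $P_n\Perp G\simeq *$.
\end{lemma}

\begin{proof}
Fix $Y$, and define an $N$-cube by
$$\cZ(U)=\hofib_{V\subset N}
G\Bigl(\bigvee_{i\notin V}Y\wedge C/(U\cap\{i\})\Bigr).$$
The quotient maps $C/(U\cap\{i\})\to C/U$ give a map of cubes
$\cZ(U)\to\Perp G(Y\wedge C/U)$, which is the identity at $U=\emptyset$. Hence
$t\colon\Perp G(Y)\to T\Perp G(Y)$ factors through $M\cZ$.

If $i\in U$, then the $i^{\text{th}}$ wedge summand is $Y\wedge C/\{i\}$,
which is contractible. The cube defining $\cZ(U)$ then consists of
equivalences in the direction $i$, so $\cZ(U)\simeq *$. Thus $M\cZ\simeq *$.

By \eqref{eq:swap}, the same argument with $T^kG$ in place of $G$ applies to
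each map $T^k\Perp G(Y)\to T^{k+1}\Perp G(Y)$. All these maps factor through
weakly contractible spaces, so their homotopy colimit is weakly contractible.
\end{proof}

\subsection{Proof of Main Theorem, Case I}
Under Hypothesis~\ref{hyp:conn}, the functor $LF_X$ is good by
Lemma~\ref{lem:kan}(1). So this case follows from the next proposition.

\begin{proposition}\label{prop:good}
If $H$ is good, then $(\star)$ holds for $H$ at every space.
\end{proposition}

\begin{proof}
Consider the ladder
$$\xymatrix{
RH\ar[r]\ar[d]&TRH\ar[r]\ar[d]&T^2RH\ar[r]\ar[d]&\cdots\\
H\ar[r]&TH\ar[r]&T^2H\ar[r]&\cdots}$$
All of its entries are good, by Lemma~\ref{lem:good}(2). In the first square,
the map of horizontal fibers over the basepoints is an equivalence, by
\eqref{eq:fiber-of-t} and Corollary~\ref{cor:key}. Since $TRH$ has connected
values, this square is Cartesian. By \eqref{eq:swap}, each later square is
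isomorphic to some $T^k$ applied to the first. It too is Cartesian, because
homotopy limits commute. Composing the squares and passing to the homotopy
colimit shows that \eqref{eq:square} is Cartesian.

Repeated use of Lemma~\ref{lem:good}(2) and~(3) gives equivalences
$\real{T^k\Perp^{*+1}H}\to T^kRH$, compatible with the maps $t$. Taking the
homotopy colimit over $k$ and applying Lemma~\ref{lem:vanish}, we find
$$P_nRH\simeq\real{P_n\Perp^{*+1}H}\simeq *.$$

Finally, $P_nH$ has connected values because each $T^kH$ does. So $H\to P_nH$
is surjective on $\pi_0$.
\end{proof}

\section{Main Theorem, Case II: Group Values}\label{sec:groups}

\subsection{Classifying spaces}
We use Hypothesis~\ref{hyp:group} only to obtain a natural delooping. Since
the hypothesis does not provide a strict unit, we check that the usual
construction works without one.

\begin{lemma}\label{lem:deloop}
Let $A$ be a pointed space with an associative multiplication that has a unit
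and inverses up to homotopy. There are a connected space $BA$ and a chain of
pointed equivalences $A\simeq\Omega BA$, natural for pointed homomorphisms.
\end{lemma}

\begin{proof}
All left and right translations of $A$ are equivalences. Let $E_k=A^{k+1}$,
with coordinates $(a_0,\dots,a_k)$. For $i<k$ let $d_i$ multiply $a_i$ by
$a_{i+1}$, and let $d_k$ omit $a_k$. Forgetting $a_0$ maps $E_\bullet$ to the
semi-simplicial nerve $B_k=A^k$. Put $EA=\fat{E_\bullet}$ and
$BA=\fat{B_\bullet}$, with basepoints taken from $E_0=A$ and $B_0=*$. Then
$BA$ is connected.

On the fibers of the projections $E_k\to B_k$, each face map is the identity
or a right translation. By (R3), $A\to EA\to BA$ is a fibration sequence.
Since left translations are equivalences, so are the maps
$$(a_0,\dots,a_k)\mapsto(a_0,\ a_0a_1,\ \dots,\ a_0\cdots a_k).$$
They carry $E_\bullet$ to the semi-simplicial space $[k]\mapsto A^{k+1}$ whose
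faces omit coordinates. That space, augmented over a point, has an extra
degeneracy given by inserting the basepoint. So $EA\simeq *$, and the required
chain is $A\to\hofib(EA\to BA)\leftarrow\Omega BA$.
\end{proof}

\subsection{Proof of Main Theorem, Case II}
Assume Hypothesis~\ref{hyp:group}, and put $H=L(BF_X)$. This functor is good
by Lemma~\ref{lem:kan}(1), so $\Omega H$ commutes with realizations by (R1).
Lemma~\ref{lem:deloop} and Lemma~\ref{lem:kan}(2) and~(3) give natural
equivalences on finite complexes
$$LF_X\simeq L(\Omega BF_X)\xleftarrow{\ L\Omega a\ }L(\Omega H)
\xrightarrow{\ a\ }\Omega H.$$
The value of \eqref{eq:square} at $S^0$ involves only the values of the
functor on finite complexes. It therefore suffices to prove $(\star)$ for
$\Omega H$.

The loop functor commutes with $\Perp$ and with $P_n$. Since each
$\Perp^{k+1}H$ has connected values, (R1) also gives
$R\Omega H\simeq\Omega RH$, compatibly with the maps to $\Omega H$. So the
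square \eqref{eq:square} for $\Omega H$ is obtained by looping the square for
$H$. By Proposition~\ref{prop:good}, it is Cartesian and its upper right
corner is weakly contractible. The same proposition gives an exact sequence
$$\pi_1H\to\pi_1P_nH\to\pi_0RH.$$
The last term is trivial because $RH$ is good. Hence
$\pi_0\Omega H\to\pi_0P_n\Omega H$ is surjective. This proves $(\star)$ for
$\Omega H$ and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BBHJRS}
K.~Bauer, R.~Brooks, K.~Hess, B.~Johnson, J.~Rasmusen, and B.~Schreiner,
\emph{Constructing monads from cubical diagrams and homotopy colimits},
preprint, 2024.

\bibitem{BJM}
K.~Bauer, B.~Johnson, and R.~McCarthy, \emph{Cross effects and calculus in an
unbased setting}, with an appendix by R.~Eldred, Trans. Amer. Math. Soc.
\textbf{367} (2015), 6671--6718.

\bibitem{BF}
A.~K. Bousfield and E.~M. Friedlander, \emph{Homotopy theory of
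$\Gamma$-spaces, spectra, and bisimplicial sets}, Geometric applications of
homotopy theory II, Lecture Notes in Math., vol.~658, Springer, 1978,
pp.~80--130.

\bibitem{ERW}
J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom.
Topol. \textbf{19} (2019), 2099--2150.

\bibitem{Cal2}
T.~G. Goodwillie, \emph{Calculus II: Analytic functors}, $K$-Theory
\textbf{5} (1991/92), 295--332.

\bibitem{Cal3}
T.~G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7}
(2003), 645--711.

\bibitem{JM}
B.~Johnson and R.~McCarthy, \emph{Deriving calculus with cotriples}, Trans.
Amer. Math. Soc. \textbf{356} (2004), 757--803.

\bibitem{Thesis}
A.~Mauer-Oats, \emph{Goodwillie calculi}, Ph.D. thesis, University of Illinois
at Urbana-Champaign, 2002, arXiv:1304.5662.

\bibitem{MO}
A.~Mauer-Oats, \emph{Algebraic Goodwillie calculus and a cotriple model for
the remainder}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1869--1895,
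arXiv:math/0212095.

\bibitem{Segal}
G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13}
(1974), 293--312.

\bibitem{Wald}
F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products,
Part~1}, Ann. of Math. (2) \textbf{108} (1978), 135--204.

\end{thebibliography}

\end{document}
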